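\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CA}{\mathcal A}

\title{Topological Properties and Behavioral Assumptions on Preferences:\\ The Exact Reach of a Two-Way Relationship}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Continuity of a preference relation cannot be tested on its own. On a connected choice set it nevertheless turns some testable axioms into others, and Khan and Uyan{\i}k have shown that such implications characterize connectedness. This paper determines which properties of a compact connected metrizable choice set can be characterized in this way. They are exactly those whose failure is described by a $\Sigma^2_1$ condition that passes to subcontinua through finitely many marked points. For jointly continuous preferences, $\Sigma^1_1$ replaces $\Sigma^2_1$. Lower bounds on dimension, non-planarity and path-connectedness qualify; local connectedness and unicoherence do not. The same construction shows that the empirical content of continuity has no effective description. On the usual commodity spaces there is an axiom whose testable consequences under continuity cannot be enumerated, and another that forces completeness if and only if the continuum hypothesis fails.

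\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C60, D01

\noindent{\it Mathematics Subject} Classification Numbers: 91B08, 54F15, 03E15, 03D35

\noindent{\it Running Title:} Topological Properties and Preferences

\tableofcontents
\newpage

\begin{quote}\small
It is very bothersome that usually the exact empirical meaning of simplifying non-necessary conditions such as continuity is unclear. \hfill Wakker (1988)
\end{quote}

\section{Introduction}

Completeness and transitivity are testable: a violation of either can be exhibited with at most three alternatives. Continuity is not, and neither is any topological assumption on a choice set of the usual kind. This paper asks how much passes between these two kinds of assumption. That something does is classical. For a continuous relation on a connected set,
\begin{enumerate}
\item Eilenberg (1941) derived transitivity from completeness and anti-symmetry;
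\item Sonnenschein (1965) replaced anti-symmetry by semi-transitivity; and
\item Schmeidler (1971) derived completeness from transitivity and non-triviality.
\end{enumerate}
Khan and Uyan{\i}k (2018) unified these theorems and reversed them. They showed that implications of this type characterize connectedness, and more generally a bound on the number of components. They called the study of this two-way relationship the Eilenberg--Sonnenschein (ES) program. Further characterizations of connectedness appear in Khan and Uyan{\i}k (2019) and in Gorno and Rivello (2020).

These results treat one implication at a time, and they leave open a general question in each direction. Going \emph{backward}, from behavior to topology, what else about the choice set can such implications detect? Can they see its dimension, or its paths? Going \emph{forward}, given some testable axioms, what exactly does continuity add to them? The forward question is older than the program. It is the concern of the epigraph, and of Adams, Fagot and Robinson (1970), Pfanzagl (1971) and Narens (1985).

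We answer both questions for a single binary relation. In the backward direction we start where counting components stops, with \emph{continua}: compact connected metrizable spaces with more than one point. The contributions are these.
\begin{enumerate}
\item A necessary and sufficient condition for a property of continua to be equivalent to an implication between testable axioms (Theorems \ref{t:main} and \ref{t:joint}).
\item A proof that, for properties passing from a subcontinuum to the whole, the conclusion can always be Schmeidler's, namely completeness (Theorem \ref{t:sch}).
\item A behavioral characterization of dimension, of embeddability in $\R^d$ and of path-connectedness, and a proof that local connectedness and the Phragm\'en--Brouwer property have none (Corollaries \ref{c:dim}--\ref{c:no}).
\item A proof that the empirical content of continuity has no effective description (Theorem \ref{t:hard}), and can depend on the continuum hypothesis (Theorem \ref{t:ch} and Corollary \ref{c:ch}).
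\end{enumerate}

The closest work on the forward question is that of Chambers, Echenique and Shmaya (2014, 2017). We follow them in identifying the empirical content of a theory with its universal consequences. They give conditions under which these consequences can be effectively enumerated. Theorem \ref{t:hard} shows that adding continuity to one universal axiom can destroy every such enumeration.

Several of our ideas come from logic. The model for Theorems \ref{t:main} and \ref{t:joint} is Fagin's (1974) theorem, which matches a form of axiomatization with a complexity class. Coding arithmetic by auxiliary symbols is standard; see Craig and Vaught (1958), Halpern (1991), and Horbach, Voigt and Weidenbach (2017). Connectedness is a known source of undecidability in spatial logic (Kontchakov et al., 2013), and Ben-David et al.\ (2019) found a dependence on the continuum hypothesis in learning theory. The difficulty here is that there are no auxiliary symbols, no named alternatives and no existential axioms. Everything must be carried by one relation, and every object that is needed must be produced by connectedness. The step that produces them is the open-and-closed argument of Eilenberg and Schmeidler.

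Section 2 fixes the vocabulary, Section 3 states the results, and Section 4 applies them. Section 5 records what remains open. All proofs are in Section 6.

\section{Notational and Conceptual Preliminaries}

Let $R$ be a binary relation on a space $X$, and write $x\preceq y$ for $(x,y)\in R$. Its asymmetric part is $P$, or $\prec$, and its symmetric part is $I$, or $\sim$. Two points are \emph{strictly ranked} if $x\prec y$ or $y\prec x$. They are \emph{incomparable} if neither $x\preceq y$ nor $y\preceq x$, and $R$ is \emph{complete} if there are no such points. Put
\[
P(x)=\{y: x\prec y\},\qquad P^{-1}(x)=\{y:y\prec x\},\qquad I(x)=\{y:y\sim x\},
\]
and let $N(x)$ be the set of points incomparable with $x$.

As in Khan and Uyan{\i}k (2018), $R$ is \emph{continuous} if its upper and lower sections are closed and those of $P$ are open. Then $N(x)$ is open and $I(x)$ is closed. We call $R$ \emph{jointly continuous} if $R$ is closed and $P$ is open in $X\times X$.

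\begin{definition}
An \emph{axiom} is a sentence $\forall x_1\cdots\forall x_k\,\varphi_0$, where $\varphi_0$ is a Boolean combination of formulas $x_i\preceq x_j$ and $x_i=x_j$.
\end{definition}

An axiom forbids finitely many finite patterns of comparisons. Completeness, transitivity, semi-transitivity and anti-symmetry are axioms. Any finite list of axioms is equivalent to a single one.

\begin{definition}
A topological property of continua is \emph{behavioral} if there are axioms $\Gamma$ and $\varphi$ such that a continuum has the property if and only if every continuous relation on it that satisfies $\Gamma$ also satisfies $\varphi$. It is \emph{jointly behavioral} if the same holds with jointly continuous relations.
\end{definition}

\begin{example}
By Eilenberg's theorem, a complete, anti-symmetric and continuous relation on a continuum is a linear order, and the continuum is then an arc. So ``not being an arc'' is behavioral. Let $\Gamma$ be completeness and anti-symmetry, and let $\varphi$ be $\forall x\forall y\,(x=y)$.
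\end{example}

\begin{definition}
For $k\ge0$, a \emph{$k$-pointed continuum} is a continuum with a list of $k$ base points. Classes of such objects are always taken to be closed under homeomorphisms that respect the list. A class is \emph{hereditary} if it is closed under passing to subcontinua that contain the base points.
\end{definition}

There are only countably many axioms, so some notion of definability is unavoidable. Let $Q=[0,1]^{\N}$, which contains a copy of every continuum. Split $\alpha\in2^{\N}$ into countably many binary expansions, in a fixed computable way, and read it as a sequence $y_1,y_2,\dots$ in $Q$. Let $K_\alpha$ be the closure of this sequence. We call $\alpha$ a \emph{code} of $(K_\alpha,y_1,\dots,y_k)$.

\begin{definition}
A formula of arithmetic is \emph{arithmetical} if it quantifies only over $\N$. It is $\Sigma^1_1$ if it has the form $\exists\beta\in2^{\N}\,\psi$ with $\psi$ arithmetical. It is $\Sigma^2_1$ if it has the form $\exists S\subset2^{\N}\,\psi$, where $\psi$ may quantify freely over $\N$ and $2^{\N}$. A class of pointed continua is $\Sigma^1_1$ or $\Sigma^2_1$ if the set of all codes of its members is defined by such a formula, with no other parameters.
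\end{definition}

The $\Sigma^2_1$ requirement is very mild. Points, open sets, closed sets and continuous maps of compact metric spaces are all coded by elements of $2^{\N}$. So any definition that quantifies over these objects, in any order, meets it.

A set of axioms is \emph{$\Pi^1_1$-hard} if there is an algorithm that turns each $\Sigma^1_1$ sentence into an axiom that lies in the set exactly when the sentence is false. Such a set is not computably enumerable, or even arithmetical.

Finally, a space is \emph{admissible} if it carries a non-constant continuous real function and any two of its points lie in a compact connected subset. Every continuum is admissible. So is every convex set with more than one point in a locally convex Hausdorff space.

\section{The Theory}

\subsection{A General Result on Behavioral Properties}

The first theorem answers the backward question.

\begin{theorem}\label{t:main}
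The following statements are equivalent for a topological property of continua.
\begin{enumerate}[(a)]
\item The property is behavioral.
\item For some $k\geq0$ there is a hereditary $\Sigma^2_1$ class $\CA$ of $k$-pointed continua such that a continuum lacks the property if and only if some choice of base points puts it in $\CA$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is easy: a counterexample to $\varphi$ involves finitely many alternatives, and it survives restriction to any subcontinuum that contains them. The theorem says that this observation and definability are the \emph{only} limits on the ES program for continua.

Joint continuity has a different, and smaller, reach.

\begin{theorem}\label{t:joint}
Theorem \ref{t:main} remains true with ``jointly behavioral'' in {\rm(a)} and $\Sigma^1_1$ in {\rm(b)}. When these conditions hold, one pair of axioms characterizes the property under both notions of continuity.
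\end{theorem}

\subsection{Specialization: Completeness as the Conclusion}

Call a property \emph{monotone} if a continuum has it whenever one of its subcontinua does. For such properties no base points are needed, and the characterization takes the form of Schmeidler's theorem.

\begin{theorem}\label{t:sch}
The following statements are equivalent for a monotone property of continua.
\begin{enumerate}[(a)]
\item The property is behavioral.
\item There is an axiom $\Gamma$ such that a continuum has the property if and only if every continuous relation on it that satisfies $\Gamma$ is complete.
\item The continua that lack the property form a $\Sigma^2_1$ class.
\end{enumerate}
The same holds with joint continuity in {\rm(a)} and {\rm(b)} and $\Sigma^1_1$ in {\rm(c)}.
\end{theorem}

All three theorems rest on the next result, which also covers non-compact choice sets.

\begin{proposition}\label{p:inj}
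Let $\CA$ be a $\Sigma^2_1$ class of $k$-pointed continua. There are axioms $\Gamma$ and $\varphi$ such that the following are equivalent for every admissible space $X$.
\begin{enumerate}[(a)]
\item Some continuous relation on $X$ satisfies $\Gamma$ and violates $\varphi$.
\item There is a continuous injection of $X$ into a member of $\CA$ whose image contains the base points.
\end{enumerate}
If $k=0$, then $\varphi$ can be taken to be completeness. If $\CA$ is $\Sigma^1_1$, the axioms can be chosen so that {\rm(b)} also yields a jointly continuous relation in {\rm(a)}.
\end{proposition}

The idea is as follows. Suppose a continuous relation satisfies $\Gamma$ and has an incomparable pair. The sections of that pair split off two disjoint open sets, so by connectedness some alternative lies in neither. Its sections give a new split, and so on. In this way the pair generates a ruler, together with many linked copies of a linearly ordered scale. Comparisons between different copies encode functions and relations on the scale, and these suffice to carry out arithmetic. Comparisons between an arbitrary alternative and the scale then record its position in $Q$.

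\subsection{The Forward Direction}

Without continuity it is decidable whether $\Gamma$ implies $\varphi$: one inspects the relations on sets with no more elements than $\varphi$ has variables. Continuity alone changes nothing, since every relation is continuous in the discrete topology. Continuity and connectedness together change the problem entirely.

\begin{theorem}\label{t:hard}
Let $X$ be a connected space with a non-constant continuous real function. The following hold under either notion of continuity.
\begin{enumerate}[(a)]
\item The set of axioms $\Gamma$ such that every continuous relation on $X$ satisfying $\Gamma$ is complete is $\Pi^1_1$-hard. So is the set of axioms for which this is true on all connected spaces.
\item There is one axiom $\Gamma^*$, independent of $X$, such that the set of axioms obeyed by all continuous relations on $X$ that satisfy $\Gamma^*$ is $\Pi^1_1$-hard.
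\end{enumerate}
\end{theorem}

With continuity defined by sections, the problem is harder still.

\begin{theorem}\label{t:ch}
From any $\Sigma^2_1$ sentence $\theta$ one can compute an axiom $\Gamma$ such that the following are equivalent for every admissible space $X$.
\begin{enumerate}[(a)]
\item The sentence $\theta$ is false.
\item Every continuous relation on $X$ that satisfies $\Gamma$ is complete.
\end{enumerate}
\end{theorem}

Both lower bounds are sharp on a cube $[0,1]^\ell$. By Lemma \ref{l:upper} below, the failure of an implication there is a $\Sigma^1_1$ sentence under joint continuity, and a $\Sigma^2_1$ sentence under continuity.

\section{Applications of the Theory}

\subsection{Dimension and the Number of Commodities}

\begin{corollary}\label{c:dim}
Let $d\ge1$. For each property below there is an axiom that forces completeness, under either notion of continuity, on exactly those spaces of the stated kind that have the property:
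\begin{enumerate}[(i)]
\item for continua, having covering dimension greater than $d$;
\item for continua, not being embeddable in $\R^d$;
\item for convex subsets of Euclidean spaces with more than one point, having dimension greater than $d$.
\end{enumerate}
\end{corollary}

Thus for each $d$ there is a testable axiom that is compatible with continuous indecision over $d$ commodities, but not over $d+1$. The axiom mentions neither coordinates nor mixtures.

\subsection{Path-Connectedness and the Two Notions of Continuity}

Khan and Uyan{\i}k use path-connectedness only as a hypothesis. It too has a behavioral characterization, and it separates the two notions of continuity.

\begin{corollary}\label{c:path}
Path-connectedness of continua is behavioral, but it is not jointly behavioral.
\end{corollary}

\subsection{Properties with No Behavioral Counterpart}

A \emph{tree} is a continuum homeomorphic to a finite graph without cycles.

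\begin{corollary}\label{c:no}
A property that holds for all trees and fails for some path-connected continuum is neither behavioral nor jointly behavioral. This applies to local connectedness, contractibility, simple connectedness, unicoherence and the Phragm\'en--Brouwer property.
\end{corollary}

Khan and Uyan{\i}k (2018, Theorem 6) derive implications between transitivity conditions from the Phragm\'en--Brouwer property, and show by example that the converse fails. Corollary \ref{c:no} shows that no implication between axioms can characterize this property.

\subsection{Hiddenness and Empirical Content}

In the terminology of Khan and Uyan{\i}k, an assumption is \emph{hidden} when the other hypotheses of a theorem already imply it. By Theorem \ref{t:hard}(a), no algorithm detects hidden completeness, and no sound effective proof system establishes all its instances.

Theorem \ref{t:hard}(b) addresses Wakker's concern. The universal consequences of a computably enumerable list of axioms are computably enumerable. Hence no such list has the same empirical content as $\Gamma^*$ together with continuity on $\R^\ell_+$. The empirical meaning of continuity may not even be settled by the usual foundations of mathematics.

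\begin{corollary}\label{c:ch}
There is an axiom $\Gamma$ such that, for every $\ell\geq1$, all continuous relations on $\R^\ell_+$ that satisfy $\Gamma$ are complete if and only if the continuum hypothesis fails. If {\rm ZFC} is consistent, it neither proves nor refutes this instance of hiddenness.
\end{corollary}

\section{Concluding Remarks}

On continua, the two-way relationship between topology and behavior is as rich as heredity and definability allow. The same richness rules out a general method for listing the testable consequences of continuity.

The results have limits. The axioms we construct are long, and they are not offered as descriptions of any actual decision maker; short ones for properties such as dimension would be of interest. We also do not know whether transitivity can replace completeness in Theorem \ref{t:sch}. Our relations are intransitive on many small subcontinua, and each of these would have to carry the whole construction. Finally, Theorem \ref{t:main} concerns connected spaces, so it complements the results of Khan and Uyan{\i}k on components and does not contain them.

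\section{Proofs of the Results}

We go from the concrete to the general. Lemma \ref{l:transfer} shows that one preference relation can simulate a richer structure, and Lemmas \ref{l:arith} and \ref{l:third} build arithmetic in that structure. Proposition \ref{p:inj} comes next, and the theorems follow from it and from these lemmas.

\subsection{From One Relation to a Scale}

A \emph{scale structure} over a space $X$ consists of a non-empty linearly ordered set $T$, functions $g_1,\dots,g_r:T\to T$, and relations $F\subset T\times T$ and $E\subset X\times T$. A \emph{scale sentence} is a first-order sentence about such structures, with variables and equality for both $X$ and $T$. Give $T$ its order topology. The structure is
\begin{itemize}
\item \emph{Dedekind} if every non-empty subset of $T$ that is bounded above has a supremum;
\item \emph{regular} if it is Dedekind, the $g_k$ are continuous, and $E$ and $F$ have closed sections in both variables;
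\item \emph{standard} if it is regular, $T=\R$, and $E$ is closed in $X\times\R$.
\end{itemize}

\begin{lemma}\label{l:transfer}
From a universal scale sentence $\Theta$ one can compute an axiom $\Gamma$, and from $\Theta$ and an existential scale sentence $\mu$ in the same symbols one can compute an axiom $\varphi$, such that the following hold for every connected space $X$.
\begin{enumerate}[(i)]
\item Suppose $X$ has a non-constant continuous real function, and a standard structure over $X$ satisfies $\Theta$ and $\mu$. Then some continuous relation on $X$ satisfies $\Gamma$, violates $\varphi$, and is incomplete. It is jointly continuous if $F$ is closed.
\item Suppose a continuous relation on $X$ satisfies $\Gamma$. If it is incomplete, some Dedekind structure over $X$ satisfies $\Theta$. If it violates $\varphi$, some Dedekind structure satisfies $\Theta$ and $\mu$. If $X$ is admissible, these structures are regular.
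\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=4r+10$ and $M=6m$. Step 1 builds the relation for (i). Steps 2 and 3 list universal conditions that it satisfies, and draw their consequences for an arbitrary continuous relation. Step 4 assembles the axioms.

\medskip\noindent{\it Step 1: The intended relation.}
Assume the hypotheses of (i). Since $X$ is connected, there is a continuous surjection $v:X\to[-M-1,M+2]$. Define the \emph{level} $u$ by collapsing $[-1,0]$ and $[1,2]$:
\[
u=\begin{cases} v+1&\text{if } v\le-1,\\ \min\{1,\max\{0,v\}\}&\text{if } -1\le v\le2,\\ v-1&\text{if } v\ge2.\end{cases}
\]
Let $A=\{v<-M\}$, $B=\{v>M+1\}$ and $X^\circ=\{-M<v<M+1\}$. When $v(x)<v(y)$, put $\Delta u=u(y)-u(x)$ and $\Delta v=v(y)-v(x)$, so that $\Delta u\le\Delta v\le\Delta u+2$. Rank such a pair by three mutually exclusive rules.
\begin{enumerate}[(R1)]
\item $x$ and $y$ are incomparable if $x\in A$ and $y\in B$.
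\item $x\prec y$ if $x,y\in X^\circ$ and $0<\Delta u<2$. Also $x\prec y$ if $\Delta v>M$, unless both $v(x)\le2-M$ and $v(y)\ge M-1$.
\item $y\prec x$ if $\Delta v<M$ and at least one of $\Delta u>2$, $x\in A$, $y\in B$ holds.
\end{enumerate}
All other pairs are indifferent, including those with $v(x)=v(y)$.

We now alter the ranking on finitely many closed rectangles, called \emph{windows}. Fix an increasing homeomorphism $\eta:(0,1)\to\R$. If $j<u(y)<j+1$ for an integer $j$, put $\tau(y)=\eta(u(y)-j)$. Define six zones $Z_k$ and six even integers $p_k$:
\[
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\\hline
Z_k&[-2m,\frac12]&[\frac12,2m]&[-4m,-2m]&[4m,\infty)&(-\infty,-4m]&[2m,4m]\\
p_k&m&-3m&5m&-5m&3m&-m
\end{array}
\]
\begin{enumerate}[(W1)]
\item For $k\le6$, take the pairs with $u(x)\in Z_k$ and $u(y)\in[p_k,p_k+1]$. Keep the old ranking if $u(y)$ is not an integer and $E(x,\tau(y))$ fails. Otherwise make the pair indifferent.
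\item Take the pairs with $u(x)\in[-6,-5]$ and $u(y)\in[6,7]$. Keep the old ranking if neither level is an integer and $F(\tau(x),\tau(y))$ fails. Otherwise make the pair indifferent.
\item For $1\le k\le r$ put $j_k=6+4k$, and take the pairs with $u(x)\in[-6,-5]$ and $u(y)\in[j_k-1,j_k+2]$. If both levels are interior to these intervals, set $x\prec y$ or $y\prec x$ according as $u(y)$ is below or above $j_k+\eta^{-1}(g_k(\tau(x)))$. Make all other pairs in the rectangle indifferent.
\end{enumerate}

The windows are disjoint as sets of unordered pairs. Indeed, $[p_k,p_k+1]$ lies in $Z_{k+1}$ (indices modulo 6) and meets no other zone, so no two zones contain each other's intervals. The windows (W2) and (W3) use only levels in $[-6,m-2]$, a range that misses every $[p_k,p_k+1]$.

The old ranking of every pair in a window is strict. Such a pair has $8<\Delta u\le5m$ or $\Delta u\ge7m$, and one of its members has $|v|<M-2$. We shall also use the following fact.
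\begin{quote}
$(*)$ In a window, one member of the pair has $u\le\frac12$, the other has $u\ge\frac12$, and their levels differ by more than $8$. If one member lies in $A\cup B$ or has level $0$ or $1$, the window is of kind (W1).
\end{quote}

The incomparable pairs form an open set. The strict part $P$ is obtained from an open set by removing closed rectangles and adding sets that are open or, in (W2), have open sections. The relation $R$ is the complement of the union of $P^{-1}$ and the incomparable pairs. So $R$ is continuous, and it is jointly continuous if $F$ is closed.

By the \emph{intended case} we mean this relation together with points $a\in A$ and $b\in B$. Put $\bar a=v(a)+M\in[-1,0)$ and $\bar b=v(b)-M\in(1,2]$. Then
\begin{equation}\label{e:sec}
\begin{aligned}
N(a)&=B, & P^{-1}(a)&=\{v(a)<v<\bar a\}, & P(a)\setminus A&=\{\bar a<v<M-1\}\setminus W_a,\\
N(b)&=A, & P(b)&=\{\bar b<v<v(b)\}, & P^{-1}(b)\setminus B&=\{2-M<v<\bar b\}\setminus W_b,
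\end{aligned}
\end{equation}
where $W_a\subset\{3m\le u\le3m+1\}$ and $W_b\subset\{-5m\le u\le-5m+1\}$.

\medskip\noindent{\it Step 2: An incomparable pair generates a ruler.}
Now let $a,b$ be incomparable under any continuous relation on a connected space $X$. Consider two conditions.
\begin{enumerate}[({A}1)]
\item $N(a)\cap N(b)=\emptyset$, and every point of $N(a)$ is incomparable with every point of $N(b)$.
\item If $y,y'\notin N(a)\cup N(b)$ and none of $\{y,b\}$, $\{y',a\}$, $\{y,y'\}$ is strictly ranked, then $y\prec a$ and $b\prec y'$.
\end{enumerate}

In the intended case (A1) is clear. For (A2), it follows from \eqref{e:sec} that either $v(y)=\bar b$, or $u(y)\le-5m+1$ and $y\prec a$. Likewise either $v(y')=\bar a$, or $u(y')\ge3m$ and $b\prec y'$. Suppose $v(y)=\bar b$. If $v(y')=\bar a$, then (R2) gives $y'\prec y$. If $u(y')\ge3m$, then (R3) gives $y'\prec y$, because $v(y')\le M+1<v(y)+M$. By $(*)$ no window interferes, so both cases contradict the hypothesis of (A2). The case $v(y')=\bar a$ is excluded symmetrically. Hence (A2) holds.

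\begin{claim}\label{cl:open}
Under {\rm(A1)} and {\rm(A2)}, the sets $P(a)\setminus N(b)$ and $P^{-1}(b)\setminus N(a)$ are open.
\end{claim}

The sets $N(b)$ and $N(a)$ are open, non-empty and disjoint. By connectedness both have boundary points, and these lie in neither set. Take any $y\in\partial N(b)$ and $y'\in\partial N(a)$. For each $w$, the points not strictly ranked with $w$ form a closed set. If $b'\in N(a)$, then $N(b)\subset N(b')$, so $y$ is not strictly ranked with $b'$. This applies to $b'=b$. It also shows that no point of $N(a)$ is strictly ranked with $y$, and hence neither is $y'$. Similarly $y'$ is not strictly ranked with $a$. By (A2), $y\prec a$ and $b\prec y'$. So $P(a)$ misses $\partial N(b)$ and $P^{-1}(b)$ misses $\partial N(a)$, which proves Claim \ref{cl:open}.

We define sets $L_i,U_i$ and choose points $c_i\notin L_i\cup U_i$ for $|i|\le5m+1$. The indices are treated in the order $0,1,2,\dots$ and then $-1,-2,\dots$. Start with
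\begin{align*}
L_0&=N(b)\cup P^{-1}(a), & U_1&=N(a)\cup P(b),\\
U_0&=U_1\cup(P(a)\setminus N(b)), & L_1&=L_0\cup(P^{-1}(b)\setminus N(a)).
\end{align*}
For $i\ge0$ put
\[
L_{i+2}=L_{i+1}\cup(P(c_i)\cap G_i),\qquad U_{i+2}=U_{i+1}\cap\big(P^{-1}(c_i)\cup P^{-1}(c_{i+1})\cup N(a)\big),
\]
and for $i\le1$ put
\[
U_{i-2}=U_{i-1}\cup(P^{-1}(c_i)\cap G'_i),\qquad L_{i-2}=L_{i-1}\cap\big(P(c_i)\cup P(c_{i-1})\cup N(b)\big).
\]
Here $G_i=P(a)$ and $G_i'=P^{-1}(b)$ for $i=0,1$, and $G_i=G_i'=X$ otherwise. A full sequence $(c_i)$ chosen in this way is a \emph{frame} for $(a,b)$. Membership in each of these sets, and being a frame, are quantifier-free conditions. We require:
\begin{enumerate}[({A}1),start=3]
\item For each $i$ and each permitted choice of the earlier points, $L_i\cap U_i=\emptyset$, $a\in L_i$ and $b\in U_i$.
\end{enumerate}
All the sets are open by Claim \ref{cl:open}. So under (A1)--(A3), connectedness supplies each $c_i$ in turn, and a frame exists.

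\begin{claim}\label{cl:frame}
In the intended case, $L_0=\{v<\bar a\}$, $U_0=\{v>\bar a\}$, $L_1=\{v<\bar b\}$ and $U_1=\{v>\bar b\}$. For $i\ne0,1$ we have $L_i=\{u<i\}$ and $U_i=\{u>i\}$. In particular {\rm(A3)} holds, and $u(c_i)=i$ for all $i$.
\end{claim}

The first four formulas follow from \eqref{e:sec}. We continue by induction. Let $i\ge0$. Points of level below $i+1$ lie in $L_{i+1}$ and not in $U_{i+1}$, and points of level above $i+1$ lie in $U_{i+1}$ and not in $L_{i+1}$. Let $u(y)\ge i+1$. Then (R2), (R3) and $(*)$ give the following.
\begin{itemize}
\item If $u(y)\le i+2$, then $y$ lies in none of $P^{-1}(c_i)$, $P^{-1}(c_{i+1})$, $N(a)$. Moreover $y\in G_i$, and $c_i\prec y$ exactly when $u(y)<i+2$.
\item If $i+2<u(y)\le i+3$, then $y\prec c_i$. If $u(y)>i+3$ and $y\notin B$, then $y\prec c_{i+1}$, because $v(c_{i+1})>1$ and both levels exceed $\frac12$.
\item If $u(y)\ge i+2$ and $c_i\prec y$, then $v(y)>v(c_i)+M$. For $i\ge2$ this is impossible. For $i\le1$ it gives $v(y)>M-1$, so $y\notin G_i$.
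\end{itemize}
Hence $L_{i+2}=\{u<i+2\}$ and $U_{i+2}=\{u>i+2\}$. The negative indices follow by symmetry: replace $v$ by $1-v$, reverse $\prec$, and exchange $a$ and $b$. This preserves (R1)--(R3), $(*)$ and the facts used about $G_i$. Claim \ref{cl:frame} is proved.

Once a frame has been chosen, we adjust four of the sets. For $i=0,1$, simultaneously replace $L_i$ and $U_i$ by
\[
L_{i+1}\cap(P^{-1}(c_i)\cup L_{i-1})\qquad\text{and}\qquad U_{i-1}\cap(P(c_i)\cup U_{i+1}).
\]
These sets are open. In the intended case we now have $L_i=\{u<i\}$ and $U_i=\{u>i\}$ for \emph{all} $i$.

\medskip\noindent{\it Step 3: A frame defines a scale structure.}
Given a frame, put $\Lambda_i=X\setminus(L_i\cup U_i)$ and $D_i=U_i\cap L_{i+1}$. Let $J$ be the set of even $j$ with $|j|\le5m$. A \emph{channel} is a pair $(i,j)$ in $J$ with $|i-j|=2$, or one of the pairs $(-6,j_k)$. A \emph{thread} is a tuple $t=(t_j)_{j\in J}$ with $t_j\in D_j$ and $t_j\sim t_{j+2}$. For threads, write $t\le t'$ if $t_0\preceq t_0'$, and $t\equiv t'$ if $t_0\sim t'_0$.

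Let $Z_k^*$ be the set described by ``$u\in Z_k$'', after replacing $\frac12$ by $1$ in $Z_1$ and by $0$ in $Z_2$. Here ``$u\le i$'' is read as ``not in $U_i$'', and ``$u\ge i$'' as ``not in $L_i$''. So $Z_k^*$ is closed. We impose the following for every frame.
\begin{enumerate}[(B1)]
\item $L_i\cap U_i=\emptyset$, $L_{i+1}\cup U_i=X$, $a\in L_i$ and $b\in U_i$.
\item For $j\in J$, the relation is transitive on $D_j$. Each $y\in D_j$ is comparable with every point of $X$, and satisfies $\Lambda_j\subset P^{-1}(y)$ and $\Lambda_{j+1}\subset P(y)$.
\item If $(i,j)$ is a channel and $x\in D_i$, then $\Lambda_j\subset P(x)$ and $\Lambda_{j+1}\subset P^{-1}(x)$.
\item For threads $t,t'$ and $j\in J$, we have $t_j\preceq t'_j$ if and only if $t\le t'$.
\item The statements ``$t_{-6}\sim t'_6$'' and ``$x\in Z_k^*$ and $x\sim t_{p_k}$'' keep their truth values when threads are replaced by $\equiv$-equivalent ones.
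\item Let $s,s',t,t'$ be threads with $t_{-6}\sim t'_{j_k}$ and $s\equiv t$. Then $s_{-6}\preceq s'_{j_k}$ if and only if $s'\le t'$, and $s'_{j_k}\preceq s_{-6}$ if and only if $t'\le s'$.
\end{enumerate}

By (B1), the $L_i$ increase, the $U_i$ decrease, and $X$ is the disjoint union of $L_j$, $\Lambda_j$, $D_j$, $\Lambda_{j+1}$ and $U_{j+1}$. If $(i,j)$ is a channel and $x\in D_i$, then some $y\in D_j$ is indifferent to $x$. For otherwise, by (B2) and (B3), the open sets
\[
L_j\cup(P(x)\cap L_{j+1})\qquad\text{and}\qquad U_{j+1}\cup(P^{-1}(x)\cap U_j)
\]
would partition $X$ and separate $a$ from $b$. It follows that every point of $D_j$, for $j\in J$, lies on a thread.

Let $T$ be the set of threads modulo $\equiv$. By (B2) and (B4) it is linearly ordered, and $t\mapsto t_j$ identifies it with $D_j/{\sim}$. Define
\begin{equation}\label{e:read}
\begin{aligned}
g_k(t)=t'&\iff t_{-6}\sim t'_{j_k},\\
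F(t,t')&\iff t_{-6}\sim t'_6,\\
E(x,t)&\iff x\in Z^*_k\text{ and }x\sim t_{p_k}\text{ for some }k\le6.
\end{aligned}
\end{equation}
These are well defined on $T$ by (B5) and (B6). Each $g_k$ is total because $(-6,j_k)$ is a channel.

For $j\in J$, define $\pi_j:X\to T\cup\{\pm\infty\}$. It sends a point of $D_j$ to its class, a point outside $U_j$ to $-\infty$, and a point outside $L_{j+1}$ to $+\infty$. By (B2), the preimages of the two open rays at the class of $y\in D_j$ are $L_j\cup(P^{-1}(y)\cap L_{j+1})$ and $U_{j+1}\cup(P(y)\cap U_j)$. The preimages of the open rays at $\pm\infty$ are $L_{j+1}$ and $U_j$. So $\pi_j$ is a continuous surjection, and $T\cup\{\pm\infty\}$ is connected. Hence $T$ is non-empty and the structure is Dedekind.

The sets $\{x:E(x,t)\}$ are closed by \eqref{e:read}. Suppose now that $a$ and $b$ lie in a compact connected set $Y$. Then $\pi_j(Y)$ is connected and contains $\pm\infty$, so it is all of $T\cup\{\pm\infty\}$. Let $C\subset X$ be closed, and suppose that whether $t_j\in C$ depends only on the class of $t$. Then
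\[
\{t\in T:t_j\in C\}=T\cap\pi_j(Y\cap C),
\]
which is closed in $T$ because $Y\cap C$ is compact. Taking $C$ to be a section of $I$ shows that the remaining sections of $E$ and $F$ are closed. By (B6), $g_k(t)\ge t'$ is equivalent to $t_{-6}\preceq t'_{j_k}$, and $g_k(t)\le t'$ to $t'_{j_k}\preceq t_{-6}$. So taking $C$ to be a section of $R$ shows that $g_k$ is continuous. The structure is therefore regular.

In the intended case, $D_j=\{j<u<j+1\}$, and the threads are the tuples on which $\tau$ is constant. Conditions (B1), (B2) and (B4), and (B3) for $|i-j|=2$, follow from (R2), (R3) and $(*)$. The rest of (B3), and (B6), follow from (W3). Condition (B5) follows from (W1) and (W2), once we note that the points added to the first two zones in forming $Z_k^*$ are strictly ranked with all of $D_{p_k}$. The zones cover $\R$, so $\tau$ identifies the structure \eqref{e:read} with the given standard structure.

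\medskip\noindent{\it Step 4: The axioms.}
Introduce new variables to remove nested function symbols from $\Theta$ and $\mu$. This keeps $\Theta$ universal and $\mu$ existential. Then replace each variable over $T$ by a thread, and each atomic formula by its quantifier-free definition from Step 3. This gives a universal formula $\Theta'$ and an existential formula $\mu'$ in $a$, $b$ and the frame.

Let $\Psi(a,b)$ say that (A1)--(A3) hold, and that every frame satisfies (B1)--(B6) and $\Theta'$. This is a universal formula. Let $\Gamma$ say:
\begin{quote}
for all incomparable $a,b$, at least one of $\Psi(a,b)$ and $\Psi(b,a)$ holds; and $\Psi(a,b)$ holds whenever, in addition, $a\prec w\prec b$ for some $w$.
\end{quote}
Let $\varphi$ say that there is no incomparable pair $a,b$ with a point $w$ such that $a\prec w\prec b$ and a frame that satisfies $\mu'$. After renaming variables and moving quantifiers to the front, $\Gamma$ and $\varphi$ are axioms.

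Part (ii) now follows from Steps 2 and 3. For (i), we have checked $\Psi(a,b)$ for all $a\in A$ and $b\in B$. By \eqref{e:sec}, no $w$ satisfies $b\prec w\prec a$ for such a pair. So $\Gamma$ holds. Any $w$ of level $\frac12$ satisfies $a\prec w\prec b$, and every frame satisfies $\mu'$. So $\varphi$ fails.
\end{proof}

\subsection{Arithmetic on the Scale}

We may use constants in scale sentences, since a universal sentence can force a function to be constant. Take a constant $0$ and function symbols $\sigma,\sigma^{-1},\nu$. Require $\sigma$ to be strictly increasing with inverse $\sigma^{-1}$, and require
\[
\sigma(t)>t,\qquad\nu(\sigma(t))=\nu(t),\qquad\nu(0)=0,\qquad\nu(t)\ne0\ \text{ for }0<t<\sigma(0).
\]
Call $t$ a \emph{numeral} if $t\ge0$ and $\nu(t)=0$. In a Dedekind structure the points $\sigma^n(0)$ are unbounded. For if $s$ were their supremum, some $\sigma^n(0)$ would exceed $\sigma^{-1}(s)$, and then $\sigma^{n+1}(0)>s$. So the numerals are exactly these points, and we identify them with $\N$. We write $-l$ for $\sigma^{-l}(0)$. In standard structures we take $\sigma(t)=t+1$ and $\nu(t)=\sin^2\pi t$.

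\begin{lemma}\label{l:arith}
Let $\psi$ be a first-order sentence about $(\N,+,\times)$ and finitely many further functions on $\N$. One can compute a universal scale sentence, not mentioning $E$ or $F$, such that the numerals of every Dedekind model satisfy $\psi$, and every choice of functions satisfying $\psi$ arises from a standard model.
\end{lemma}

\begin{proof}
Add the recursion equations for $+$ and $\times$ and introduce Skolem functions. This makes $\psi$ universal. Take two function symbols whose pair of values is $(0,0)$ at the numeral $0$. If the pair is $(i,j)$ at $n$, require it to be $(i-1,j+1)$ at $n+1$ when $i>0$, and $(j+1,0)$ when $i=0$. This enumerates $\N^2$ bijectively, so pairing has a quantifier-free graph. Each function of several arguments is then a unary function of their code. Codes are introduced by universally quantified premises, and we require the unary functions to send numerals to numerals. Finally, every function $\N\to\R$ extends continuously to $\R$.
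\end{proof}

In particular, if $\alpha$ is a function on the numerals, we can introduce a symbol for any function or predicate that is arithmetical in $\alpha$. We use this freely, and we code finite binary words $s$ by numerals.

Next we place $2^{\N}$ on the scale. Take function symbols $e,e'$, and require $-1<e_\emptyset$, $e'_\emptyset<0$ and
\[
e_s<e_{s0}<e'_{s0}<e_{s1}<e'_{s1}<e'_s .
\]
Write $s\sqsubset z$ for $e_s<z<e'_s$. In a Dedekind structure put $z_\beta=\sup_n e_{\beta|n}$ for $\beta\in2^{\N}$. Then $e_{\beta|n}\to z_\beta$, and $s\sqsubset z_\beta$ exactly when $\beta$ begins with $s$.

Let $\langle\beta,\delta\rangle=\beta(0)\delta(0)\beta(1)\delta(1)\cdots$. Take four more function symbols $\kappa,\rho_0,\rho_1,\rho_2$, and require
\[
\kappa(e_{s0})=\kappa(e_{s1})=e_s,\qquad\rho_0(e_s)=e_{1^{|s|}},\qquad\rho_1(e_s)=e_{s'},\qquad\rho_2(e_s)=e_{s''}.
\]
Here $s'$ consists of the first, third, \dots\ letters of $s$, and $s''$ of the others. In a regular structure, continuity gives
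\begin{equation}\label{e:tree}
\kappa(z_\beta)=z_\beta,\qquad\rho_0(z_\beta)=z_{1^\infty},\qquad\rho_1(z_{\langle\beta,\delta\rangle})=z_\beta,\qquad\rho_2(z_{\langle\beta,\delta\rangle})=z_\delta.
\end{equation}
Call $z$ a \emph{branch point} if $\kappa(z)=z$.

These requirements have a standard model in which the branch points are exactly the $z_\beta$. Choose the intervals with $e'_s-e_s\le2^{-|s|}$. The set $C$ of all $e_s$ and $z_\beta$ is compact. With $\kappa(e_\emptyset)=-1$, the four maps are continuous on $C$. Extend the $\rho_i$ to $\R$ by Tietze's theorem. Extend $t-\kappa(t)$ from $C$ to a continuous $d\ge0$, and set $\kappa(t)=t-d(t)-\operatorname{dist}(t,C)$. We always use this model in standard structures.

\begin{lemma}\label{l:third}
From a $\Sigma^1_1$ or $\Sigma^2_1$ formula $\theta(\alpha)$ one can compute a universal scale sentence, not mentioning $E$, with a symbol $\alpha$ for a $\{0,1\}$-valued function on the numerals, such that:
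\begin{enumerate}[(i)]
\item if $\theta(\alpha)$ is true, there is a standard model with this $\alpha$, in which $F=\emptyset$ if $\theta$ is $\Sigma^1_1$;
\item $\theta(\alpha)$ is true in every regular model, and in every Dedekind model if $\theta$ is $\Sigma^1_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Sigma^1_1$ case is Lemma \ref{l:arith}. Let $\theta$ be $\Sigma^2_1$.

We first find a normal form. Replace the set variable by its characteristic function, express equality of sequences digit by digit, and introduce Skolem functions. Then $\theta$ asserts the existence of finitely many functions, with arguments and values in $\N$ or $2^{\N}$, that satisfy a universal sentence. We may assume that each $2^{\N}$-valued function $G$ occurs only in premises $\gamma=G(w)$, where $\gamma$ is a variable and $w$ is a list of variables. Replace such a premise by
\[
\gamma(D(\gamma,w))=G'(w,D(\gamma,w)),
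\]
where $G'$ is a new $\{0,1\}$-valued function and $D$ is a new $\N$-valued one. Given $G$, let $G'$ list its digits and let $D$ pick a place where $\gamma$ and $G(w)$ differ, if there is one. The new premise is then equivalent to the old. Conversely, given any $G'$ and $D$, define $G$ to have the digits $G'$. The old premise then implies the new one, so the new sentence implies the old.

All the functions are now $\N$-valued. Those without sequence arguments are covered by Lemma \ref{l:arith}. By pairing, the others merge into one function $H:2^{\N}\times\N\to\N$. So $\theta(\alpha)$ asserts that some such functions satisfy a universal sentence $\chi$. We may assume that digits, pairs of sequences and $H$ enter $\chi$ only through premises $\beta(n)=i$, $\gamma=\langle\beta,\delta\rangle$ and $H(\beta,n)=k$.

Translate $\chi$ by letting the sequence variables range over branch points, and by reading the premises as follows. The symbol $h$ is an auxiliary abbreviation.
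\begin{itemize}
\item $\beta(n)=i$: we have $s\sqsubset\beta$ for some word $s$ of length $n+1$ that ends in $i$.
\item $\gamma=\langle\beta,\delta\rangle$: we have $\rho_1\gamma=\beta$ and $\rho_2\gamma=\delta$.
\item $h(\beta)=k$: there are branch points $\gamma,\gamma'$ with $\rho_1\gamma=\rho_1\gamma'=\beta$, $1^k0\sqsubset\rho_2\gamma$ and $1^{k+1}0\sqsubset\rho_2\gamma'$, such that $F(\beta,\gamma)$ holds and $F(\beta,\gamma')$ fails.
\item $H(\beta,n)=k$: we have $h(\gamma)=k$ for some branch point $\gamma$ with $\rho_1\gamma=\beta$ and $1^n0\sqsubset\rho_2\gamma$.
\end{itemize}
These conditions are existential and occur only as premises, so the translation is universal. Add the following requirement for every branch point $\gamma$:
\begin{equation}\label{e:F}
F(\rho_1\gamma,\gamma)\text{ holds if }0\sqsubset\rho_2\gamma,\text{ and fails if }\rho_2\gamma=\rho_0\gamma.
\end{equation}

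(i) Let $H$ be part of a witness for $\theta(\alpha)$. Put $h(\langle\beta,\delta\rangle)=H(\beta,n)$ if $\delta$ begins with $1^n0$, and $h(\langle\beta,1^\infty\rangle)=0$. Let
\[
F=\{(z_\beta,z_{\langle\beta,\delta\rangle}):\delta\text{ does not begin with }1^{h(\beta)+1}\}.
\]
Each section of $F$ is compact when the first variable is fixed, and has at most one point when the second is fixed. So the structure is standard, and \eqref{e:F} holds. The four conditions define exactly the intended functions, so the translation of $\chi$ holds.

(ii) Take a regular model and fix $\beta\in2^{\N}$. Put $\gamma_k=z_{\langle\beta,1^k0^\infty\rangle}$ and $\gamma_\infty=z_{\langle\beta,1^\infty\rangle}$. If $s$ consists of the first $2k+1$ letters of $\langle\beta,1^\infty\rangle$, then $e_s<\gamma_k<\gamma_\infty$. Hence $\gamma_k\to\gamma_\infty$. By \eqref{e:tree} and \eqref{e:F}, the closed set $\{t:F(z_\beta,t)\}$ contains $\gamma_0$ but not $\gamma_\infty$. So for some $k$ it contains $\gamma_k$ but not $\gamma_{k+1}$, and the condition $h(z_\beta)=k$ holds.

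It follows that for all $\beta$ and $n$, some $k$ satisfies the condition $H(z_\beta,n)=k$. Let $H(\beta,n)$ be the least such $k$. Every true premise of $\chi$ now yields its translation at the points $z_\beta$. So $\chi$ holds, and $\theta(\alpha)$ is true.
\end{proof}

\subsection{Locating the Choice Set}

\begin{proof}[\bf Proof of Proposition \ref{p:inj}]
A \emph{box} in $Q$ is a product of closed rational intervals, possibly degenerate, all but finitely many of which are $[0,1]$. Effectively enumerate the finite unions of boxes as $C_0,C_1,\dots$. Fix a computable continuous surjection $q:2^{\N}\to Q$ given by binary expansions. Choose a computable function $i(s)$ such that the interior of $C_{i(s)}$ contains $q(\beta)$ for all $\beta$ beginning with $s$, and such that $\operatorname{diam}C_{i(s)}\to0$ as $|s|\to\infty$.

For a numeral $i$, write $X_i=\{x:E(x,i)\}$. Let $\Theta$ consist of the requirements of Section 6.2, the sentence of Lemma \ref{l:third} for ``$\alpha$ codes a member of $\CA$'', and the following universal sentences. Their side conditions are arithmetical in $\alpha$.
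\begin{enumerate}[(E1)]
\item $X_i=X$ if $C_i=Q$; $X_i=\emptyset$ if $C_i\cap K_\alpha=\emptyset$; and $X_i\cap X_j\subset X_{i'}\cup X_{j'}$ if $C_i\cap C_j\subset C_{i'}\cup C_{j'}$.
\item $E(x,e_s)$ holds if and only if $x\in X_{i(s)}$.
\item If $z$ is a branch point, $E(x,z)$ and $E(x',z)$, then $x=x'$.
\item For $1\le l\le k$: if $E(x,-l)$ and $y_l\in C_i$, then $x\in X_i$.
\end{enumerate}
Let $\mu$ say that for each $l$ with $1\le l\le k$ some $x$ satisfies $E(x,-l)$. Take $\Gamma$ and $\varphi$ from Lemma \ref{l:transfer}. If $k=0$, then $\mu$ is vacuous, and we let $\varphi$ be completeness instead.

\smallskip\noindent{\bf (b)$\Rightarrow$(a).} Let $\alpha$ code a member of $\CA$, and let $f:X\to K_\alpha$ be a continuous injection whose image contains $y_1,\dots,y_k$. Take the standard model from Lemma \ref{l:third}(i). Let $E$ consist of the pairs
\begin{align*}
&(x,i)\text{ with }f(x)\in C_i, &&(x,e_s)\text{ with }f(x)\in C_{i(s)},\\
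&(x,z_\beta)\text{ with }f(x)=q(\beta), &&(x,-l)\text{ with }f(x)=y_l.
\end{align*}
When $e_s\to z_\beta$, the sets $C_{i(s)}$ shrink to $q(\beta)$. So $E$ is the preimage of a closed subset of $Q\times\R$, and is closed. Conditions (E1)--(E4) and $\mu$ hold, (E3) because $f$ is injective. Now apply Lemma \ref{l:transfer}(i). If $\CA$ is $\Sigma^1_1$, then $F=\emptyset$ and the relation is jointly continuous.

\smallskip\noindent{\bf (a)$\Rightarrow$(b).} Lemma \ref{l:transfer}(ii) gives a regular model of $\Theta$ and $\mu$ over $X$. By Lemma \ref{l:third}(ii), its $\alpha$ codes a member of $\CA$.

Fix $x\in X$ and consider the family $\{C_i:x\in X_i\}$. By (E1), it is closed under finite intersections and all its members meet $K_\alpha$. It contains $Q$, and whenever it contains a finite union of boxes it contains one of them. So it has members of arbitrarily small diameter. By compactness its intersection is a single point $f(x)\in K_\alpha$. Using a small member and (E1) once more, we obtain
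\begin{equation}\label{e:f}
f(x)\in\operatorname{int}C_i\ \Longrightarrow\ x\in X_i\ \Longrightarrow\ f(x)\in C_i .
\end{equation}
For closed $C\subset Q$, \eqref{e:f} shows that $f^{-1}(C)$ is the intersection of the closed sets $X_i$ with $C\subset\operatorname{int}C_i$. So $f$ is continuous.

Suppose $f(x)=f(x')=q(\beta)$. By \eqref{e:f} and (E2), $E(x,e_{\beta|n})$ and $E(x',e_{\beta|n})$ hold for all $n$. The sections of $E$ are closed, so $E(x,z_\beta)$ and $E(x',z_\beta)$. By \eqref{e:tree} and (E3), $x=x'$. Finally, $\mu$ gives a point $x$ with $E(x,-l)$. By (E4) and \eqref{e:f}, $f(x)$ lies in every $C_i$ that contains $y_l$. Hence $f(x)=y_l$.
\end{proof}

\subsection{The Theorems and Their Corollaries}

\begin{lemma}\label{l:upper}
Let $\Gamma$ and $\varphi=\forall x_1\cdots\forall x_k\,\varphi_0$ be axioms. Consider the $k$-pointed continua that carry a continuous relation satisfying $\Gamma$ for which $\varphi_0$ fails at the base points. They form a hereditary $\Sigma^2_1$ class. With jointly continuous relations, they form a hereditary $\Sigma^1_1$ class.
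\end{lemma}

\begin{proof}
Axioms and both kinds of continuity pass to subspaces, which gives heredity. Being a continuum is an arithmetical condition on $\alpha$. A relation on $K_\alpha$ is coded by a subset of $2^{\N}$, and continuity and the axioms quantify only over points and rational numbers. This gives the $\Sigma^2_1$ bound.

A jointly continuous relation is given by open sets $O,O'\subset Q^2$ with $R=K_\alpha^2\setminus O$ and $P=K_\alpha^2\cap O'$. One element of $2^{\N}$ codes both, by listing basic open sets. The requirements that $P$ be the asymmetric part of $R$ and that $\Gamma$ hold say that certain finite Boolean combinations of coded closed subsets of powers of $Q$ are empty. Each combination is a finite union of differences $C\setminus C'$ of such closed sets. Now $C\subset C'$ holds exactly when every box that misses $C'$ misses $C$. By compactness this is arithmetical in the codes. The failure of $\varphi_0$ at the base points is also arithmetical. This gives the $\Sigma^1_1$ bound.
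\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t:main} and \ref{t:joint}]
Lemma \ref{l:upper} gives (a)$\Rightarrow$(b). For the converse, apply Proposition \ref{p:inj} to $\CA$. A continuous injection of a continuum $X$ into a member of $\CA$ is an embedding. Since $\CA$ is hereditary, there is such an injection covering the base points exactly when some choice of base points puts $X$ in $\CA$. In the $\Sigma^1_1$ case, the last sentence of Proposition \ref{p:inj} shows that the same axioms serve for both notions of continuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sch}]
The implication (b)$\Rightarrow$(a) is immediate. For (a)$\Rightarrow$(c), use Lemma \ref{l:upper}. Forgetting the base points adds an existential quantifier over codes of the same compact set, and this preserves both $\Sigma^2_1$ and $\Sigma^1_1$. For (c)$\Rightarrow$(b), the continua that lack a monotone property form a hereditary class. Argue as in the previous proof with $k=0$.
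\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t:hard} and \ref{t:ch}]
Given a sentence $\theta$, let $\Theta$ come from Lemma \ref{l:third}, let $\mu$ be vacuous, and take $\Gamma$ from Lemma \ref{l:transfer}. If $\theta$ is true, a standard model with $E=\emptyset$ gives an incomplete continuous relation on $X$ that satisfies $\Gamma$. It is jointly continuous if $\theta$ is $\Sigma^1_1$.

Conversely, an incomplete continuous relation that satisfies $\Gamma$ on a connected space gives a Dedekind model of $\Theta$. If $\theta$ is $\Sigma^1_1$, it is therefore true, which proves Theorem \ref{t:hard}(a). On an admissible space the model is regular, and $\theta$ is true in the $\Sigma^2_1$ case as well. This proves Theorem \ref{t:ch}.

For Theorem \ref{t:hard}(b), let $S\subset\N$ be the set of G\"odel numbers of true $\Sigma^1_1$ sentences. This set is itself $\Sigma^1_1$, by Kleene's normal form theorem. By Lemma \ref{l:arith}, one sentence $\Theta$ says that a constant $c$ is a numeral that belongs to $S$. Let $\mu_n$ be $c=\sigma^n(0)$. Lemma \ref{l:transfer} gives one axiom $\Gamma^*$ and a computable sequence of axioms $\varphi_n$. Under either notion of continuity, $\Gamma^*$ implies $\varphi_n$ on $X$ exactly when $n\notin S$.
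\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:dim}]
A compact set $K_\alpha$ has dimension at most $d$ exactly when it has arbitrarily fine finite open covers in which no $d+2$ members meet. The members can be taken to be finite unions of basic open sets, so this is arithmetical in $\alpha$. It embeds in $\R^d$ exactly when some continuous map $Q\to\R^d$ is injective on it, which is $\Sigma^1_1$. Both classes are hereditary, so Proposition \ref{p:inj} with $k=0$ gives (i) and (ii). The axiom for (ii) also gives (iii). Indeed, a convex set of dimension at most $d$ injects continuously into $[0,1]^d$, and by invariance of domain one of higher dimension does not inject continuously into $\R^d$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:path}]
The $2$-pointed continua with no path between the base points form a hereditary $\Sigma^2_1$ class. So path-connectedness is behavioral by Theorem \ref{t:main}.

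If it were jointly behavioral, then by Theorem \ref{t:joint} the codes of continua that are not path-connected would form an analytic set. A code for a non-empty compact subset of $\R^3$ can be chosen in a Borel way, and being a continuum is a Borel condition. The path-connected compact subsets of $\R^3$ would then form a coanalytic set in the Vietoris topology. But Ajtai and Becker proved that this set is $\boldsymbol\Pi^1_2$-complete (Kechris, 1995, Theorem 37.11), so it is not coanalytic.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:no}]
A path-connected continuum is arcwise connected. Hence any finite subset of it lies in a tree, obtained by attaching arcs one at a time. By Lemma \ref{l:upper}, an implication that fails on the continuum also fails on some tree. Trees have all the listed properties. The cone over a convergent sequence is not locally connected, and the circle has none of the other four properties.
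\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:ch}]
The continuum hypothesis holds exactly when $2^{\N}$ has a linear order in which every point has countably many predecessors. A sequence of points of $2^{\N}$ is coded by one point, so this is a $\Sigma^2_1$ sentence. Apply Theorem \ref{t:ch}, whose proof is carried out in ZFC. The last assertion follows from the independence of the continuum hypothesis, due to G\"odel and Cohen.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}\small
\item Adams, E. W., R. F. Fagot and R. E. Robinson (1970): ``On the empirical status of axioms in theories of fundamental measurement,'' \emph{Journal of Mathematical Psychology}, 7, 379--409.
\item Ben-David, S., P. Hrube\v{s}, S. Moran, A. Shpilka and A. Yehudayoff (2019): ``Learnability can be undecidable,'' \emph{Nature Machine Intelligence}, 1, 44--48.
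\item Chambers, C. P., F. Echenique and E. Shmaya (2014): ``The axiomatic structure of empirical content,'' \emph{American Economic Review}, 104, 2303--2319.
\item Chambers, C. P., F. Echenique and E. Shmaya (2017): ``General revealed preference theory,'' \emph{Theoretical Economics}, 12, 493--511.
\item Craig, W. and R. L. Vaught (1958): ``Finite axiomatizability using additional predicates,'' \emph{Journal of Symbolic Logic}, 23, 289--308.
\item Eilenberg, S. (1941): ``Ordered topological spaces,'' \emph{American Journal of Mathematics}, 63, 39--45.
\item Fagin, R. (1974): ``Generalized first-order spectra and polynomial-time recognizable sets,'' in \emph{Complexity of Computation}, SIAM--AMS Proceedings, 7, 43--73.
\item Gorno, L. and A. T. Rivello (2020): ``Connected incomplete preferences,'' arXiv:2008.04401.
\item Halpern, J. Y. (1991): ``Presburger arithmetic with unary predicates is $\Pi^1_1$ complete,'' \emph{Journal of Symbolic Logic}, 56, 637--642.
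\item Horbach, M., M. Voigt and C. Weidenbach (2017): ``The universal fragment of Presburger arithmetic with unary uninterpreted predicates is undecidable,'' arXiv:1703.01212.
\item Kechris, A. S. (1995): \emph{Classical Descriptive Set Theory}, Springer.
\item Khan, M. A. and M. Uyan{\i}k (2018): ``Topological connectedness and behavioral assumptions on preferences: a two-way relationship,'' arXiv:1810.02004.
\item Khan, M. A. and M. Uyan{\i}k (2019): ``On an extension of a theorem of Eilenberg and a characterization of topological connectedness,'' arXiv:1912.12787.
\item Kontchakov, R., Y. Nenov, I. Pratt-Hartmann and M. Zakharyaschev (2013): ``Topological logics with connectedness over Euclidean spaces,'' \emph{ACM Transactions on Computational Logic}, 14(2).
\item Narens, L. (1985): \emph{Abstract Measurement Theory}, MIT Press.
\item Pfanzagl, J. (1971): \emph{Theory of Measurement}, 2nd ed., Physica-Verlag.
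\item Schmeidler, D. (1971): ``A condition for the completeness of partial preference relations,'' \emph{Econometrica}, 39, 403--404.
\item Sonnenschein, H. (1965): ``The relationship between transitive preference and the structure of the choice space,'' \emph{Econometrica}, 33, 624--634.
\item Wakker, P. (1988): ``The algebraic versus the topological approach to additive representations,'' \emph{Journal of Mathematical Psychology}, 32, 421--435.
\end{list}

\end{document}
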